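\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Weak and restricted weak type $(1,1)$ multipliers]{Weak and restricted weak type $(1,1)$ Fourier multipliers of critical smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a linear translation invariant operator on $\ZZ$, $\TT$, or $\RR$ may be of restricted weak type $(1,1)$ without being of weak type $(1,1)$. We also determine exactly how much smoothness of a symbol guarantees each of these properties on $\ZZ^d$. In particular, if $\omega(t)/\sqrt{t}$ is non-decreasing, then all symbols with modulus of continuity $O(\omega)$ are of weak type $(1,1)$ on $\ZZ$ if and only if $\omega(t)=O(\sqrt{t}/\log\log(1/t))$. On $\RR^d$, for $r>2$, all compactly supported symbols in the Besov space $B^{d/2}_{r,q}$ are of weak type $(1,1)$ if and only if $q<\infty$.
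\end{abstract}

\maketitle

\section{Introduction} \label{S1}

Many of the basic operators of harmonic analysis are unbounded on $L^1$, and the usual substitute for the missing estimate is the weak type $(1,1)$ inequality. It is often much easier to verify this inequality for indicator functions only. The resulting property, introduced by Stein and Weiss \cite{SW}, is called restricted weak type $(1,1)$. It suffices for interpolation, but for general operators it is strictly weaker than weak type $(1,1)$.

Translation invariance changes the picture. A well known theorem of Moon \cite{Mo} says that the two properties are equivalent for operators $f\mapsto\sup_k|g_k*f|$ with $g_k\in L^1(\RR^d)$. This result has been extended to wider classes of operators, including multilinear ones (see \cite{Ca, GM}). Principles of this kind are now a working tool for proving weak type estimates for Fourier multipliers and related operators (see \cite{BC}, for example).

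There are limits to such extensions. Akcoglu, Baxter, Bellow, and Jones \cite{ABBJ} showed that Moon's theorem fails for maximal convolution operators on $\ZZ$. Later, Hagelstein and Jones \cite{HJ} found a sublinear translation invariant operator on $\TT$ which is of restricted weak type $(1,1)$ and not of weak type $(1,1)$. Neither example is linear. As far as we know, it has remained open whether the two properties coincide for a single convolution operator, that is, for a Fourier multiplier.

A second question turns out to be closely related. By a classical theorem of Bernstein, a function on $\TT$ satisfying the H\"older condition of order greater than $1/2$ has summable Fourier coefficients, so it is a multiplier of $\ell^1(\ZZ)$. The sharp form is due to Bernstein and Stechkin: all functions with modulus of continuity $O(\omega)$ have this property if and only if $\sum_j 2^{j/2}\omega(2^{-j})<\infty$ (see \cite[Chapter II]{Kah}). In dimension $d$ the critical order is $d/2$, and the corresponding sufficient condition is membership in the Besov space $B^{d/2}_{2,1}$. On the other hand, Hirschman \cite{Hi} proved that H\"older functions of order exactly $1/2$ are multipliers of $\ell^p(\ZZ)$ for all $p\in(1,\infty)$. Thus one may ask what the weak type version of Bernstein's theorem is.

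In this article we answer both questions. We give an explicit linear counterexample, built from the Rudin--Shapiro sequence, and we find necessary and sufficient smoothness conditions for both weak type properties in every dimension.

Two known ideas enter the proofs. The upper bounds rest on splitting an operator into a part with small support, a part controlled in $L^1$, and a part controlled in $L^2$, in the spirit of Bourgain \cite{Bo} and of Seeger, Tao, and Wright \cite{STW}. The lower bounds exploit the logarithmic failure of the triangle inequality in $L^{1,\infty}$ (see Kalton \cite{Kal}), in the form familiar from the St.~Petersburg game. A second moment argument similar to ours was recently used by Alves and Grafakos \cite{AG} for the bilinear Hilbert transform.

Section~\ref{S2} fixes the notation and Section~\ref{S3} contains the statements of the results. The upper bounds are obtained in Section~\ref{S4} and the lower bounds in Section~\ref{S5}. In Section~\ref{S6} we study the condition on sequences which appears in our characterization. The proofs of the theorems are completed in Section~\ref{S7}.

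\section{Preliminaries} \label{S2}

Let $(X,\mu)$ be a measure space and let $\|f\|_{1,\infty}:=\sup_{t>0}t\,\mu(\{|f|>t\})$. A bounded linear operator $T$ on $L^2(X)$ is of \emph{weak type $(1,1)$} if
\[
\|Tf\|_{1,\infty}\le C\|f\|_1,\qquad f\in L^1(X)\cap L^\infty(X).
\]
It is of \emph{restricted weak type $(1,1)$} if this holds for the indicator functions $f=\chi_E$ of sets of finite measure. The letter $C$ denotes constants which may depend on the dimension and on the symbol under consideration, but never on $f$.

We fix $d\ge1$ and write $D:=2^d$, $\TT^d:=\RR^d/\ZZ^d$, and $e(t):=e^{2\pi it}$. By a \emph{system} we mean a measure space $(X,\mu)$ with a measure preserving action $(\tau_n)_{n\in\ZZ^d}$. We call it \emph{free} if for every $N$ there is a set $B$ with $0<\mu(B)<\infty$ such that the sets $\tau_nB$, $n\in[0,N)^d$, are pairwise disjoint. The main example is $\ZZ^d$ acting on itself by translations.

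For a trigonometric polynomial $m(\theta)=\sum_nK(n)e(-n\cdot\theta)$ we put
\[
T_mf:=\sum_nK(n)\,f\circ\tau_{-n},\qquad \|m\|_A:=\sum_n|K(n)|.
\]
The spectral theorem gives $\|T_mf\|_2\le\|m\|_\infty\|f\|_2$. This defines $T_m$ for every continuous $m$, and we also have $\|T_mf\|_1\le\|m\|_A\|f\|_1$.

We say that $m$ has degree at most $N$ if $K$ is supported in $[-N,N]^d$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{1}
\|m\|_A\le(2N+1)^{d/2}\|m\|_2
\end{equation}
in this case. We denote by $V_j$ the de la Vall\'ee Poussin operator which reproduces polynomials of degree at most $2^j$. It is the convolution with a polynomial of degree at most $2^{j+1}$ and of $L^1$ norm at most $3^d$.

Let $r\in(2,\infty]$ and let $\ep=(\ep_j)_{j\ge0}$ be a non-negative sequence. The class $\BB_r(\ep)$ consists of the sums of uniformly convergent series $m=\sum_{j\ge0}m_j$ such that
\begin{equation}\label{2}
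m_j\text{ has degree at most }2^j\quad\text{and}\quad\|m_j\|_{L^r(\TT^d)}\le C\ep_jD^{-j/2}.
\end{equation}
If $\ep$ is bounded, then uniform convergence follows from \eqref{2} by Nikolskii's inequality. For $q\in[1,\infty]$ the Besov space $B^{d/2}_{r,q}(\TT^d)$ is the union of the classes $\BB_r(\ep)$ over $\ep\in\ell^q$. We refer to \cite{ST, Tr} for this and other standard facts about Besov spaces.

The Rudin--Shapiro sequence is given by $\rho(n):=(-1)^{\sum_kn_kn_{k+1}}$, where $n=\sum_kn_k2^k$ is the binary expansion of $n\ge0$. It satisfies (see \cite{Ru, BrC})
\begin{equation}\label{3}
\Big|\sum_{0\le n<N}\rho(n)e(n\theta)\Big|\le5\sqrt N,\qquad N\ge1,\quad\theta\in\TT.
\end{equation}
For a vector $n\in\ZZ^d$ with non-negative coordinates, let $\rho(n)$ be the product of the values of $\rho$ at these coordinates. Then
\begin{equation}\label{4}
\rho(y+n)=\rho(y)\rho(n),\qquad y\in2^{l+1}\ZZ^d\cap[0,\infty)^d,\quad n\in[0,2^l)^d,
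\end{equation}
because the digits of $y$ and those of $n$ are separated by a zero in position $l$. For $j\ge1$ we set
\[
Q_j:=[2^{j-1},2^j)^d\cap\ZZ^d,\qquad R_j(\theta):=D^{-j}\sum_{n\in Q_j}\rho(n)e(-n\cdot\theta).
\]
The cube $Q_j$ has $D^{j-1}$ elements, and \eqref{3} implies that $\|R_j\|_\infty\le CD^{-j/2}$.

\section{Main results} \label{S3}

Our first result shows that Moon's theorem does not extend to general convolution operators. It applies, in particular, to the groups $\ZZ^k$, $\TT^k$, and $\RR^k$ for all $k\ge1$.

\begin{theorem}\label{T1}
Let $G$ be a locally compact abelian group with Haar measure and let $\alpha\in G$ be an element of infinite order. Then the series
\[
Tf(x):=\sum_{n=1}^\infty\frac{\rho(n)}{n}\,f(x-n\alpha)
\]
defines a bounded translation invariant linear operator on $L^2(G)$ which is of restricted weak type $(1,1)$ and is not of weak type $(1,1)$.
\end{theorem}

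The symbol of this operator on $\RR$ is periodic. Some lack of decay is unavoidable, as Moon's own argument shows.

\begin{remark}\label{R1}
Let $m$ be a bounded function on $\RR^d$ which tends to $0$ at infinity. If the operator $T_mf:=(m\widehat f\,)^\vee$ is of restricted weak type $(1,1)$, then it is of weak type $(1,1)$.
\end{remark}

Indeed, it is enough to consider $0\le f\le1$ supported in a cube. Choose subsets $E_k$ of this cube such that $\chi_{E_k}\to f$ weakly in $L^2$. The Fourier transforms converge pointwise and are bounded in both $L^2$ and $L^\infty$, so $T_m\chi_{E_k}\to T_mf$ in $L^2$. Since $|E_k|\to\|f\|_1$, the estimate passes to the limit.
\smallskip

To describe the gap between the two properties we need one definition. We say that a non-negative sequence $\ep$ is \emph{thin} if there are non-negative integers $s_0,s_1,\dots$ such that
\begin{equation}\label{5}
\sum_{i\ge0}D^{-s_i}<\infty\qquad\text{and}\qquad\sup_{i\ge0}\sum_{j=i}^{i+s_i}\ep_j<\infty.
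\end{equation}
Summable sequences are thin, and thin sequences are bounded.

\begin{theorem}\label{T2}
Let $r\in(2,\infty]$ and let $\ep$ be a non-negative sequence. Then
\begin{enumerate}[label=\rm(\alph*)]
\item $T_m$ is of restricted weak type $(1,1)$ on $\ZZ^d$ for every $m\in\BB_r(\ep)$ if and only if $\ep$ is bounded,
\item $T_m$ is of weak type $(1,1)$ on $\ZZ^d$ for every $m\in\BB_r(\ep)$ if and only if $\ep$ is thin.
\end{enumerate}
\end{theorem}

The next result is the weak type form of the Bernstein--Stechkin theorem. A \emph{modulus of continuity} is a continuous, non-decreasing, subadditive function $\omega$ on $[0,\infty)$ which vanishes exactly at $0$. We write $m\in C^\omega(\TT)$ if $|m(\theta+h)-m(\theta)|\le C\omega(|h|)$ for all $\theta$ and $h$.

\begin{theorem}\label{T3}
Let $d=1$ and let $\omega$ be a modulus of continuity. Then
\begin{enumerate}[label=\rm(\alph*)]
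\item $T_m$ is of restricted weak type $(1,1)$ on $\ZZ$ for every $m\in C^\omega(\TT)$ if and only if $\omega(t)=O(\sqrt t)$ as $t\to0$,
\item $T_m$ is of weak type $(1,1)$ on $\ZZ$ for every $m\in C^\omega(\TT)$ if and only if the sequence $(2^{j/2}\omega(2^{-j}))_{j\ge0}$ is thin.
\end{enumerate}
If $\omega(t)/\sqrt t$ is non-decreasing near $0$, then the condition in {\rm(b)} is equivalent to
\[
\omega(t)=O\Big(\frac{\sqrt t}{\log\log(1/t)}\Big),\qquad t\to0.
\]
\end{theorem}

Finally, we have the following Euclidean counterpart.

\begin{theorem}\label{T4}
Let $r\in(2,\infty]$ and $q\in[1,\infty]$. The operator $T_m$ is of weak type $(1,1)$ on $\RR^d$ for every compactly supported $m\in B^{d/2}_{r,q}(\RR^d)$ if and only if $q<\infty$.
\end{theorem}

For $r\in(2,\infty)$ the Sobolev space $L^r_{d/2}(\RR^d)$ is contained in $B^{d/2}_{r,r}(\RR^d)$, so its compactly supported elements are multipliers of weak type $(1,1)$. For example, this is true of every compactly supported Lipschitz function on $\RR^2$.

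\begin{remark}\label{R2}
The assumption $r>2$ is essential. If $\ep$ is bounded and not summable, then \eqref{2} with $r=2$ does not even imply that $\sum_jm_j$ is bounded.
\end{remark}

Indeed, for $m_j(\theta)=\ep_jD^{-j}\sum_{n\in Q_j}e(-n\cdot\theta)$ the sum has non-negative Fourier coefficients which are not summable.

\section{Splitting technique} \label{S4}

In this section $r\in(2,\infty]$, the sequence $\ep$ is bounded, and $m=\sum_jm_j\in\BB_r(\ep)$. We will cut a function $f$ into pieces of roughly constant height and split $m$ differently for each piece. We first deal with the tails of the series.

\begin{lemma}\label{L1}
For each $l\ge0$ there are continuous functions $g_l$ and $b_l$ such that
\[
\sum_{j>l}m_j=g_l+b_l,\qquad\|g_l\|_\infty\le CD^{-l/2},\qquad\|b_l\|_A\le C,
\]
with $C$ independent of $l$.
\end{lemma}

\begin{proof}
Since $\BB_\infty(\ep)\subset\BB_3(\ep)$, we may assume that $r<\infty$. For $j>l$ put
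\[
t_j:=D^{-j/2+(j-l)/4},\qquad u_j:=m_j\chi_{\{|m_j|>t_j\}}.
\]
We have $m_j=V_jm_j=V_j(m_j-u_j)+V_ju_j$, and we define
\[
g_l:=\sum_{j>l}V_j(m_j-u_j),\qquad b_l:=\sum_{j>l}V_ju_j.
\]
The first series converges uniformly and $\|g_l\|_\infty\le3^d\sum_{j>l}t_j\le CD^{-l/2}$. Next, by \eqref{2},
\[
\|u_j\|_2^2\le t_j^{2-r}\|m_j\|_r^r\le CD^{-j}D^{-(r-2)(j-l)/4}.
\]
Hence \eqref{1} gives $\|V_ju_j\|_A\le CD^{-(r-2)(j-l)/8}$, and these bounds are summable over $j>l$.
\end{proof}

\begin{proposition}\label{P1}
On every system $T_m$ is of restricted weak type $(1,1)$. If $\ep$ is thin, then it is of weak type $(1,1)$.
\end{proposition}

\begin{proof}
Take a non-zero $f\in L^1\cap L^\infty$ and set
\[
f_0:=f\chi_{\{|f|\le1\}},\qquad f_i:=f\chi_{\{D^{i-1}<|f|\le D^i\}},\quad i\ge1.
\]
The set $I:=\{i:f_i\ne0\}$ is finite. We claim that for arbitrary non-negative integers $s_i$, $i\in I$,
\begin{equation}\label{6}
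\mu(\{|T_mf|>1\})\le C\Big(1+\max_{i\in I}\sum_{j=i}^{i+s_i}\ep_j+\sum_{i\in I}D^{-s_i}\Big)\|f\|_1,
\end{equation}
where $C$ does not depend on the choice of $s_i$.

Write $l_i:=i+s_i$. By Lemma~\ref{L1} we have $T_mf=F_1+F_2+F_3$, where
\[
F_1:=\sum_{i\in I}\sum_{j<i}T_{m_j}f_i,\qquad
F_2:=\sum_{i\in I}\Big(T_{b_{l_i}}+\sum_{j=i}^{l_i}T_{m_j}\Big)f_i,\qquad
F_3:=\sum_{i\in I}T_{g_{l_i}}f_i.
\]
Only the indices $i\ge1$ contribute to $F_1$. For such $i$ the polynomial $\sum_{j<i}m_j$ has at most $D^{i+1}$ non-zero coefficients, while $\mu(\{f_i\ne0\})\le D^{1-i}\|f_i\|_1$. Thus
\[
\mu(\{F_1\ne0\})\le D^2\|f\|_1.
\]
From \eqref{1} and \eqref{2} we get $\|m_j\|_A\le C\ep_j$, and therefore
\[
\|F_2\|_1\le C\sum_{i\in I}\Big(1+\sum_{j=i}^{l_i}\ep_j\Big)\|f_i\|_1.
\]
Finally, $\|f_i\|_2^2\le D^i\|f_i\|_1$, so that
\[
\|F_3\|_2\le C\sum_{i\in I}D^{-s_i/2}\|f_i\|_1^{1/2}\le C\Big(\sum_{i\in I}D^{-s_i}\Big)^{1/2}\|f\|_1^{1/2}.
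\]
Chebyshev's inequality applied to $F_2$ and $F_3$ now yields \eqref{6}.

If $f=t^{-1}\chi_E$ with $t>0$, then $I$ has one element, and \eqref{6} with $s_i=0$ gives the restricted weak type estimate. If $\ep$ is thin, we take $s_i$ from \eqref{5} and apply \eqref{6} to $f/t$ for arbitrary $f$ and $t>0$.
\end{proof}

\section{Test symbols} \label{S5}

We now show that the $L^1$ estimate of $F_2$ cannot be improved by passing to $L^{1,\infty}$. Throughout this section $0\le\ep_j\le1$. By a \emph{test symbol of size $\ep$} we mean a function $m=\sum_{j\ge1}m_j$ with
\[
m_j(\theta)=\sum_{n\in Q_j}\rho(n)\kappa(n)e(-n\cdot\theta),
\]
where the real numbers $\kappa(n)$ satisfy
\begin{enumerate}[label=(\roman*)]
\item\label{i} $\kappa(n)\ge\ep_jD^{-j}$ for $n\in Q_j$,
\item\label{ii} $H:=\sup_{j\ge1}D^{j/2}\|m_j\|_\infty<\infty$.
\end{enumerate}
For example, $\sum_{j\ge1}\ep_jR_j$ is such a symbol. The signs $\rho(n)$ play two roles. By \eqref{3} they provide the cancellation needed in \ref{ii}. By \eqref{4} they allow the contributions of many different heights to have the same sign.

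\subsection{A second moment estimate}
Let $I$ be a finite set of positive integers. For $i\in I$ let $s_i\ge0$ be an integer and put $l_i:=i+s_i$. Fix an integer $L>\max_{i\in I}l_i$ and equip $\Lambda:=[0,2^L)^d\cap\ZZ^d$ with the uniform probability. For $i\in I$ and $1\le j\le l_i$ define
\[
\Lambda_i:=\Lambda\cap2^{l_i+1}\ZZ^d,\qquad E_{i,j}:=\Lambda_i+Q_j\subset\Lambda,
\]
and let
\[
Z:=\sum_{i\in I}\sum_{j=i}^{l_i}\ep_jD^{i-j}\chi_{E_{i,j}},\qquad
W:=D^{-2}\sum_{i\in I}D^{-s_i}\sum_{j=i}^{l_i}\ep_j.
\]

\begin{lemma}\label{L2}
We have $\EE Z=W$ and $\operatorname{Var}Z\le2W$.
\end{lemma}

\begin{proof}
For $n\in\Lambda$ and $0\le k<L$ let $n_{[k]}\in\{0,1\}^d$ be the vector of the $k$th binary digits of the coordinates of $n$. These vectors are independent and uniformly distributed, and
\[
E_{i,j}=\big\{n_{[j-1]}=(1,\dots,1),\ n_{[j]}=\dots=n_{[l_i]}=0\big\}.
\]
Hence $E_{i,j}$ has probability $D^{j-l_i-2}$, which gives $\EE Z=W$.

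Write $Z=\sum_j\ep_j\xi_j$, where
\[
\xi_j:=\sum_{i\in I:\ i\le j\le l_i}D^{i-j}\chi_{E_{i,j}},
\]
and note that $0\le\xi_j\le2$. Consider two events $E_{i,j}$ and $E_{i',j'}$ with $j<j'$. If $j'-1\le l_i$, then they prescribe different values of $n_{[j'-1]}$, so they are disjoint. If $j'-1>l_i$, then they involve different digits, so they are independent. Consequently $\operatorname{Cov}(\xi_j,\xi_{j'})\le0$ for $j\ne j'$, and
\[
\operatorname{Var}Z\le\sum_j\ep_j^2\,\EE\xi_j^2\le2\sum_j\ep_j\,\EE\xi_j=2W.\qedhere
\]
\end{proof}

\subsection{Test functions}

\begin{proposition}\label{P2}
Suppose that $\ep$ is not thin and let $m$ be a test symbol of size $\ep$. Then on every free system $T_m$ fails to be of weak type $(1,1)$.
\end{proposition}

\begin{proof}
Fix a large number $M$. Since $\ep$ is not summable, for each $i\ge0$ there is a smallest $s_i\ge0$ such that $\sum_{j=i}^{i+s_i}\ep_j\ge M$. These sums do not exceed $M+1$. As \eqref{5} fails, we must have $\sum_iD^{-s_i}=\infty$. Hence there is a finite set $I$ of positive integers with
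\[
1\le\sum_{i\in I}D^{-s_i}\le2.
\]
We use the notation introduced before Lemma~\ref{L2}. In particular, $W\ge M/D^2$.

Choose $B$ with $0<\mu(B)<\infty$ such that the sets $\tau_nB$, $n\in\Lambda$, are pairwise disjoint, and let $v$ be the measure of their union. Define
\[
f_i:=D^i\sum_{y\in\Lambda_i}\rho(y)\chi_{\tau_yB},\qquad f:=\sum_{i\in I}f_i.
\]
The function $f_i$ has modulus $D^i$ on a set of measure $D^{-l_i-1}v$ and vanishes elsewhere. Thus
\[
\|f\|_1\le\sum_{i\in I}D^{-s_i-1}v\le v,\qquad\|f_i\|_2=D^{i-(l_i+1)/2}v^{1/2}.
\]
We write $T_mf=F+F'$, where
\[
F:=\sum_{i\in I}\sum_{j=1}^{l_i}T_{m_j}f_i,\qquad F':=\sum_{i\in I}\sum_{j>l_i}T_{m_j}f_i.
\]

First we estimate $F$ from below. For $j\le l_i$ the identity \eqref{4} gives
\[
T_{m_j}f_i=D^i\sum_{y\in\Lambda_i}\sum_{n\in Q_j}\rho(y+n)\kappa(n)\chi_{\tau_{y+n}B}.
\]
Therefore, for $x\in\Lambda$, the function $\rho(x)T_{m_j}f_i$ is constant on $\tau_xB$, and by \ref{i} its value there is at least $\ep_jD^{i-j}\chi_{E_{i,j}}(x)$. Summing over $i$ and $j$ we see that $\rho(x)F\ge Z(x)$ on $\tau_xB$. By Lemma~\ref{L2} and Chebyshev's inequality,
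\begin{equation}\label{7}
\mu(\{|F|\ge W/2\})\ge(1-8/W)\,v.
\end{equation}

Next we estimate $F'$ from above. By \ref{ii} we have $\sum_{j>l}\|m_j\|_\infty\le4HD^{-(l+1)/2}$, so
\[
\|F'\|_2\le4H\sum_{i\in I}D^{-s_i-1}v^{1/2}\le4Hv^{1/2}.
\]
It follows that
\begin{equation}\label{8}
\mu(\{|F'|\ge W/4\})\le256H^2W^{-2}v.
\end{equation}

If $M$ is large enough, then \eqref{7} and \eqref{8} show that $|T_mf|>W/4$ on a set of measure at least $v/2$. We conclude that
\[
\|T_mf\|_{1,\infty}\ge\frac{Wv}{8}\ge\frac{M}{8D^2}\|f\|_1.
\]
Since $M$ can be arbitrarily large, the proof is complete.
\end{proof}

\section{Thin sequences} \label{S6}

Here we collect the facts about \eqref{5} that are needed for Theorem~\ref{T3} and Theorem~\ref{T4}. Thinness is not affected if we multiply a sequence by a positive constant or change finitely many of its terms.

\begin{lemma}\label{L3}
Let $\ep$ be a non-negative sequence.
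\begin{enumerate}[label=\rm(\alph*)]
\item If $\ep\in\ell^q$ for some $q\in[1,\infty)$, then $\ep$ is thin.
\item If $\ep$ is non-increasing, then it is thin if and only if $\ep_j=O(1/\log j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To prove (a), assume that $\ep_j\le1$ for all $j$, and let $s_i$ be the largest $s\in\{0,\dots,i\}$ with $\sum_{j=i}^{i+s}\ep_j\le1$. If $s_i=s<i$, then $\sum_{j=i}^{i+s+1}\ep_j>1$, and H\"older's inequality gives
\[
\sum_{j=i}^{i+s+1}\ep_j^q\ge(s+2)^{1-q}.
\]
For fixed $s$, each $j$ belongs to at most $s+2$ of the intervals $[i,i+s+1]$. Hence there are at most $(s+2)^q\|\ep\|_q^q$ such indices $i$, and
\[
\sum_{i\ge0}D^{-s_i}\le\sum_{i\ge0}D^{-i}+\|\ep\|_q^q\sum_{s\ge0}(s+2)^qD^{-s}<\infty.
\]

We turn to (b). If $\ep_j\le C/\log(j+2)$, then \eqref{5} holds with $s_i=\lceil2\log_2(i+2)\rceil$. Conversely, assume \eqref{5} and put $S:=\sum_iD^{-s_i}$. For every $n\ge1$ there is $i\in\{1,\dots,n\}$ such that $s_i\ge\log_D(n/S)$. By monotonicity,
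\[
\min\{s_i,n\}\,\ep_{2n}\le\sum_{j=i}^{i+s_i}\ep_j\le C,
\]
so $\ep_{2n+1}\le\ep_{2n}=O(1/\log n)$.
\end{proof}

For an irregular modulus $\omega$, the natural test symbol $\sum_j2^{j/2}\omega(2^{-j})R_j$ need not belong to $C^\omega(\TT)$. The next lemma lets us discard the terms responsible for this.

\begin{lemma}\label{L4}
Let $\ep$ be a positive bounded sequence which is not thin and satisfies
\begin{equation}\label{9}
\ep_j\le2^{|j-k|/2}\ep_k,\qquad j,k\ge0.
\end{equation}
Then there is a set $J$ of positive integers such that $\ep\chi_J$ is not thin and
\begin{equation}\label{10}
\sum_{j\in J}2^{-|j-k|/2}\ep_j\le C\ep_k,\qquad k\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ consist of those $j\ge1$ for which $\ep_{j'}\le2^{|j'-j|/4}\ep_j$ holds for all $j'\ge1$.

Fix $k\ge1$. If $J\cap[k,\infty)$ is non-empty and $j_0$ is its smallest element, then
\[
\sum_{j\in J,\ j\ge k}2^{-(j-k)/2}\ep_j\le2^{-(j_0-k)/2}\ep_{j_0}\sum_{j\ge j_0}2^{-(j-j_0)/4}\le C\ep_k
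\]
by \eqref{9}. The sum over $j<k$ is estimated in the same way, using the largest element of $J\cap[1,k)$. This proves \eqref{10}.

Since $\ep$ is bounded, for each $k\ge1$ the expression $2^{-|j-k|/4}\ep_j$ attains its maximum over $j\ge1$. This maximum is at least $\ep_k$, and by the triangle inequality every maximizer lies in $J$. Thus
\[
\ep_k\le\sum_{j\in J}2^{-|j-k|/4}\ep_j,\qquad k\ge1.
\]
Sum this over the positive $k$ in an interval $P$ of non-negative integers. An index $j\in J\cap P$ contributes at most $C\ep_j$, and an index at distance $h\ge1$ from $P$ contributes at most $C2^{-h/4}\|\ep\|_\infty$. Hence
\[
\sum_{k\in P}\ep_k\le C\sum_{j\in J\cap P}\ep_j+C\|\ep\|_\infty.
\]
If $\ep\chi_J$ satisfied \eqref{5}, then so would $\ep$, with the same integers $s_i$.
\end{proof}

\section{Proofs of the theorems} \label{S7}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $d=1$ and $\tau_nx:=x+n\alpha$. This system is free, since for a given $N$ there is a compact neighborhood $B$ of $0$ such that $B-B$ contains none of the points $n\alpha$, $0<|n|<N$.

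By \eqref{3} and summation by parts,
\[
\Big|\sum_{N\le n<N'}\frac{\rho(n)}{n}e(-n\theta)\Big|\le CN^{-1/2},\qquad1\le N<N'.
\]
Hence the series $m(\theta):=\sum_{n\ge1}\rho(n)e(-n\theta)/n$ converges uniformly, and the series defining $T$ converges to $T_m$ in the operator norm on $L^2(G)$. Let $\ep_j=1$ for all $j$. The same estimate shows that $m\in\BB_\infty(\ep)$ and that $m$ is a test symbol of size $\ep$, with $\kappa(n)=1/n$. The sequence $\ep$ is bounded and not thin, so the claim follows from Proposition~\ref{P1} and Proposition~\ref{P2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Both conditions are sufficient by Proposition~\ref{P1}. To see that they are necessary we consider two cases.

\smallskip\noindent\textbf{Case 1:} $\ep$ is unbounded. Choose $j_1<j_2<\dots$ such that $j_\nu\ge4\nu$ and $\ep_{j_\nu}\ge4^\nu$. The series
\begin{equation}\label{11}
m:=\sum_{\nu\ge1}2^\nu R_{j_\nu}
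\end{equation}
converges uniformly and $m\in\BB_r(\ep)$. The function $T_m\chi_{\{0\}}$ has modulus $2^\nu D^{-j_\nu}$ on $Q_{j_\nu}$. Hence its $L^{1,\infty}$ quasi-norm is at least $2^\nu/D$ for every $\nu$, and $T_m$ is not even of restricted weak type $(1,1)$.

\smallskip\noindent\textbf{Case 2:} $\ep$ is bounded and not thin. We may assume that $\ep_j\le1$ for all $j$. Then $m:=\sum_{j\ge1}\ep_jR_j$ belongs to $\BB_r(\ep)$ and is a test symbol of size $\ep$. By Proposition~\ref{P2}, $T_m$ is not of weak type $(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Put $\ep_j:=2^{j/2}\omega(2^{-j})$. This sequence is bounded exactly when $\omega(t)=O(\sqrt t)$. It satisfies \eqref{9} because $\omega$ is non-decreasing and subadditive.

If $m\in C^\omega(\TT)$, then $\|m-V_jm\|_\infty\le C\omega(2^{-j})$ by Jackson's theorem (see \cite[Chapter III]{Zy}). Taking $m_0:=0$, $m_1:=V_0m$, and $m_j:=V_{j-1}m-V_{j-2}m$ for $j\ge2$, we see that $m\in\BB_\infty(\ep)$. Thus the conditions in (a) and (b) are sufficient by Proposition~\ref{P1}.

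For the converse, let $2^{-k-1}<|h|\le2^{-k}$ with $k\ge1$. Then $\omega(|h|)\ge\frac12\,2^{-k/2}\ep_k$, while Bernstein's inequality for the derivative of a trigonometric polynomial gives
\[
|R_j(\theta+h)-R_j(\theta)|\le C2^{-j/2}\min\{1,2^{j-k}\}=C2^{-k/2}2^{-|j-k|/2}.
\]
Consequently, a uniformly convergent series $\sum_{j\ge1}c_jR_j$ with $c_j\ge0$ represents an element of $C^\omega(\TT)$ whenever
\begin{equation}\label{12}
\sum_{j\ge1}2^{-|j-k|/2}c_j\le C\ep_k,\qquad k\ge1.
\end{equation}

If $\ep$ is unbounded, we use the symbol \eqref{11}, which is not of restricted weak type $(1,1)$. Its non-zero coefficients satisfy $c_{j_\nu}\le2^{-\nu}\ep_{j_\nu}$, so \eqref{12} follows from \eqref{9}.

If $\ep$ is bounded and not thin, we multiply $\omega$ by a constant so that $\ep_j\le1$ for all $j$. Take $J$ from Lemma~\ref{L4} and let $m:=\sum_{j\in J}\ep_jR_j$. Then \eqref{12} is the same as \eqref{10}, so $m\in C^\omega(\TT)$. Since $m$ is a test symbol of size $\ep\chi_J$, Proposition~\ref{P2} shows that $T_m$ is not of weak type $(1,1)$.

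The last assertion of the theorem follows from Lemma~\ref{L3}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $m$ be a continuous function on $\RR^d$ supported in $U:=[-1/4,1/4]^d$, and let $m^\circ$ be its periodization. We first check that $T_m$ is of weak type $(1,1)$ on $\RR^d$ if and only if $T_{m^\circ}$ is of weak type $(1,1)$ on $\ZZ^d$. This is a standard sampling argument (compare \cite{AC}). Fix a Schwartz function $\psi$ such that $\widehat\psi=1$ on $U$ and $\widehat\psi$ is supported in $(-1/2,1/2)^d$.

Suppose that $T_{m^\circ}$ is of weak type $(1,1)$. For $f\in L^1(\RR^d)\cap L^\infty(\RR^d)$ and $y\in[0,1)^d$ put $f_y(n):=(\psi*f)(n+y)$. The Poisson summation formula gives $T_mf(n+y)=T_{m^\circ}f_y(n)$. Therefore
\[
t\,|\{|T_mf|>t\}|\le C\int_{[0,1)^d}\|f_y\|_{\ell^1}\,{\rm d}y=C\|\psi*f\|_1\le C\|f\|_1.
\]

Conversely, suppose that $T_m$ is of weak type $(1,1)$. For $g\in\ell^1(\ZZ^d)$ put $f:=\sum_kg(k)\psi(\cdot-k)$ and $F:=T_mf$. Then $\|f\|_1\le C\|g\|_1$ and $F(n)=T_{m^\circ}g(n)$ for $n\in\ZZ^d$. The function $F$ belongs to $L^2$ and its spectrum lies in $U$. Hence Peetre's maximal inequality (see \cite[Sections 1.3.1 and 1.4.1]{Tr}) yields
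\[
|F(n)|^{1/2}\le C\,\mathcal M(|F|^{1/2})(x),\qquad x\in n+[0,1)^d,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. As $\mathcal M$ is bounded on $L^{2,\infty}(\RR^d)$, we obtain $\|T_{m^\circ}g\|_{1,\infty}\le C\|F\|_{1,\infty}\le C\|g\|_1$.

Now let $q<\infty$ and let $m\in B^{d/2}_{r,q}(\RR^d)$ be compactly supported. This function is continuous since $r>2$, and after a dilation it is supported in $U$. The description of Besov spaces by differences shows that $m^\circ\in B^{d/2}_{r,q}(\TT^d)$. By Lemma~\ref{L3}(a) and Theorem~\ref{T2}, $T_{m^\circ}$ is of weak type $(1,1)$, and hence so is $T_m$.

Finally, let $q=\infty$. Theorem~\ref{T2} provides a symbol in $B^{d/2}_{\infty,\infty}(\TT^d)$ which is not of weak type $(1,1)$ on $\ZZ^d$. Using a smooth partition of unity, write it as a finite sum of elements of the same space, each supported in a translate of $U$. At least one summand is not of weak type $(1,1)$. Translating a symbol only conjugates the operator by a modulation, so we may assume that this summand equals $m^\circ$ for some $m$ supported in $U$. Then $m\in B^{d/2}_{r,\infty}(\RR^d)$ and $T_m$ is not of weak type $(1,1)$.
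\end{proof}

Let us end by comparing the discrete and the Euclidean settings. The proof above shows that weak type $(1,1)$ passes in both directions between a symbol supported in $U$ and its periodization. Restricted weak type $(1,1)$ does not. For the last symbol constructed, $T_{m^\circ}$ is of restricted weak type $(1,1)$ on $\ZZ^d$ by Theorem~\ref{T2}(a), whereas $T_m$ fails to have this property on $\RR^d$ in view of Remark~\ref{R1}.

\end{document}
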